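\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dS}{\mathrm{d}\text{-}\Sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the possible complexities of computable Scott sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A computable structure with a $\Pi_\alpha$ Scott sentence has a computable $\Pi_{2\alpha}$ Scott sentence, and this bound is known to be sharp. We determine what happens between $\alpha$ and $2\alpha$. For $2\leq\alpha\leq\beta<2\alpha$ we show that, among the computable structures with a $\Pi_\alpha$ Scott sentence, it is $\Pi^1_1$-hard to tell those with a computable $\Pi_\beta$ Scott sentence from those with no computable $\Sigma_{\min(\beta+2,2\alpha)}$ Scott sentence. No wider gap is possible. This answers, at every level, a question of Alvir, Csima, and Harrison-Trainor. We also list all pairs $(\Gamma,\Lambda)$ such that some infinite computable structure has an optimal Scott sentence of complexity $\Gamma$ and an optimal computable Scott sentence of complexity $\Lambda$.
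\end{abstract}

\section{Introduction}

By a theorem of Scott \cite{Scott}, every countable structure $\mc{A}$ is the only countable model, up to isomorphism, of some sentence of $\mc{L}_{\omega_1\omega}$. The simplest such \emph{Scott sentence} tells us how hard $\mc{A}$ is to describe. When $\mc{A}$ is infinite, there is a least class containing a Scott sentence for $\mc{A}$ among
\begin{equation}\label{eq:classes}
\Pi_\alpha\ \ (\alpha\geq2),\qquad \dS_\alpha\ \ (\alpha\geq2\text{ a successor}),\qquad \Sigma_\alpha\ \ (\alpha\geq3\text{ a successor}).
\end{equation}
Here a $\dS_\alpha$ sentence is the conjunction of a $\Sigma_\alpha$ and a $\Pi_\alpha$ sentence. This least class is the \emph{Scott complexity} of $\mc{A}$ \cite{Miller,AGHT}. If $\mc{A}$ has a computable Scott sentence, then by Alvir, Knight, and McCoy \cite{AKM} there is also a least class containing a computable one. We call it the \emph{computable Scott complexity} of $\mc{A}$.

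The two complexities can differ even when $\mc{A}$ is computable \cite{AKM}. The back-and-forth relations limit the difference: for computable $\alpha$, a $\Pi_\alpha$ Scott sentence for a computable structure can be replaced by a computable $\Pi_{2\alpha}$ one. (If $\alpha=\mu+n$, with $\mu$ zero or a limit and $n$ finite, then $2\alpha=\mu+2n$.) This bound was proved sharp by Alvir, Csima, and Harrison-Trainor for $\alpha=2$, by Harrison-Trainor for finite $\alpha$, and by Andrews, Gonzalez, and Zhu in general.

\begin{theorem}[\cite{ACH,HT,AGZ}]\label{thm:known}
For every computable $\alpha\geq2$, some computable structure has a $\Pi_\alpha$ Scott sentence and no computable $\Sigma_{2\alpha}$ Scott sentence.
\end{theorem}

It is also hard to recognize when the two complexities agree. Having a computable $\Pi_2$ Scott sentence is a $\Pi^1_1$-complete property, as shown in \cite{ACH} and independently by Knight, Lange, and McCoy \cite{KLM}. The same holds with $\Pi_{\alpha+2}$ in place of $\Pi_2$ \cite{ACH}. Two main questions were posed in \cite{ACH}, and Theorem \ref{thm:known} settles the first. The second, Question 1.6, asks whether it is $\Pi^1_1$-complete to have both a $\Pi_2$ Scott sentence and a computable $\Pi_3$ Scott sentence. Our first theorem gives a positive answer, and strengthens both Theorem \ref{thm:known} and these completeness results.

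\begin{theorem}\label{thm:gap}
Let $2\leq\alpha\leq\beta<2\alpha$ be computable ordinals. From an index for a nonempty computable tree $T\subseteq\omega^{<\omega}$ we can compute indices for a computable structure $\mc{A}_T$ with a $\Pi_\alpha$ Scott sentence, and for a computable $\Pi_\beta$ sentence $\varphi_T$ true in $\mc{A}_T$, such that:
\begin{enumerate}
\item if $T$ is well-founded, then $\varphi_T$ is a Scott sentence for $\mc{A}_T$;
\item if $T$ is ill-founded, then $\mc{A}_T$ has no computable $\Sigma_{\min(\beta+2,2\alpha)}$ Scott sentence.
\end{enumerate}
\end{theorem}

Let $(\mc{A}_i)_{i\in\omega}$ list the partial computable structures in a language with infinitely many relation symbols of each arity. Index sets are understood to contain only indices of total structures.

\begin{corollary}\label{cor:index}
Let $2\leq\alpha\leq\beta<2\alpha$ be computable, and let $\Lambda$ be $\Pi_\beta$, $\dS_\beta$, or $\Sigma_{\beta+1}$. Then
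\[\{i:\mc{A}_i\text{ has a $\Pi_\alpha$ Scott sentence and a computable $\Lambda$ Scott sentence}\}\]
is $\Pi^1_1$-$m$-complete.
\end{corollary}

The question from \cite{ACH} is the case $\alpha=2$, $\Lambda=\Pi_3$. For $\beta\geq2\alpha$ the second condition on $\mc{A}_i$ follows from the first.

One might expect that the two outcomes in Theorem \ref{thm:gap} could always be pushed apart to $\Pi_\alpha$ and $\Sigma_{2\alpha}$. They cannot. The least level of a computable Scott sentence can be approximated hyperarithmetically to within two quantifiers.

\begin{theorem}\label{thm:separate}
For each computable successor ordinal $\beta\geq2$ there is a hyperarithmetic set $O$ such that $i\in O$ whenever $\mc{A}_i$ has a computable $\Pi_\beta$ Scott sentence, and $\mc{A}_i$ has a computable $\Pi_{\beta+2}$ Scott sentence whenever $i\in O$.
\end{theorem}

Together with the $\Pi_{2\alpha}$ bound, this shows that Theorem \ref{thm:gap} is optimal for all $\alpha$ and $\beta$: in (2), we cannot replace $\Sigma$ by $\Pi$.

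Theorem \ref{thm:known} identifies the largest computable Scott complexity that is compatible with Scott complexity $\Pi_\alpha$. Our last theorem identifies all of the compatible pairs.

\begin{theorem}\label{thm:pairs}
Let $\Gamma$ and $\Lambda$ be classes from \eqref{eq:classes}, with computable subscripts $\alpha$ and $\beta$ respectively. There is an infinite computable structure with Scott complexity $\Gamma$ and computable Scott complexity $\Lambda$ if and only if $\Gamma\subseteq\Lambda$ and the corresponding inequality holds:
\[
\begin{array}{l|ccc}
 & \Lambda=\Pi_\beta & \Lambda=\dS_\beta & \Lambda=\Sigma_\beta\\ \hline
\Gamma=\Pi_\alpha & \beta\leq2\alpha & \beta+3\leq2\alpha & \beta+3\leq2\alpha\\
\Gamma=\dS_\alpha & \beta\leq2\alpha & \beta+1\leq2\alpha & \beta+1\leq2\alpha\\
\Gamma=\Sigma_\alpha & \beta+2\leq2\alpha & \beta+2\leq2\alpha & \beta+1\leq2\alpha
\end{array}
\]
\end{theorem}

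For example, the computable Scott complexities compatible with $\Pi_3$ are exactly $\Pi_3$, $\dS_3$, $\Pi_4$, $\Pi_5$, and $\Pi_6$. The last row shows that for each computable $\alpha\geq2$ some computable structure has a $\Sigma_{\alpha+1}$ Scott sentence and no computable $\Pi_{2\alpha+1}$ Scott sentence.

Our main construction combines two ideas from \cite{ACH}: undoing an attempt by merging labels, and spreading attempts over a tree. We lift it to higher levels by coding labels with pairs of structures, as in \cite{GHKMMS}. The pairs are variants of the unfriendly pairs of \cite{HT,AGZ}. The lower bound in Theorem \ref{thm:gap} is not always witnessed by hyperarithmetic structures (Corollary \ref{cor:pseudo}). We therefore need to know what a computable formula can say about an arbitrary coded set, and this is the purpose of Lemma \ref{lem:pullback}.

\section{Some simplifying remarks}

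Languages are computable and relational, structures are nonempty, and finite structures count as countable. In particular no infinite structure has a $\Sigma_2$ Scott sentence. Ordinals are computable, and in each argument we use the notations below one fixed notation. The letter $\lambda$ denotes a limit ordinal.

We write $\Sigma^c_\xi$ and $\Pi^c_\xi$ for the classes of computable formulas. The hyperarithmetic hierarchy is indexed as in \cite{AK}, so that for $\xi\geq1$ satisfaction of $\Sigma^c_\xi$ formulas in computable structures is uniformly $\Sigma^0_\xi$. Let $Z_\xi$ be the standard complete $\Delta^0_\xi$ oracle, so that $\Sigma^0_{\xi+k}=\Sigma^0_{1+k}(Z_\xi)$. We use the following known facts, for $\xi\geq1$.

\begin{enumerate}[label=(F\arabic*)]
\item A $\Sigma^0_\xi$ statement about natural numbers can be rewritten uniformly as a $\Sigma^c_\xi$ sentence built from $\top$ and $\bot$ \cite[Proposition 7.12]{AK}. We may therefore use such statements inside computable formulas.
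\item If $\mc{A}$ has a $\Pi_{\xi+1}$ Scott sentence, then the automorphism orbit of each tuple is $\Sigma_\xi$-definable \cite{Mon}. If it has a $\Pi^c_{\xi+1}$ Scott sentence, then each orbit is $\Sigma^c_\xi$-definable \cite{AKM}.
\item Let $\mc{A}$ be computable and $\bar a\in\mc{A}$. The relation $(\mc{A},\bar a)\leq_\xi(\mc{B},\bar b)$, which holds when $\bar b$ satisfies every $\Pi_\xi$ formula true of $\bar a$, is uniformly defined by a $\Pi^c_{2\xi}$ formula of $\bar b$ (see \cite[Section 2]{AGZ}). So every $\Pi_\xi$ formula true of $\bar a$ follows from a $\Pi^c_{2\xi}$ formula true of $\bar a$. Choosing a disjunct and a witness, every $\Sigma_{\xi+1}$ formula true of $\bar a$ follows from a $\Sigma^c_{2\xi+1}$ formula true of $\bar a$. This last statement also holds for $\xi=0$.
\end{enumerate}

Any true disjunct $\exists\bar x\,\theta(\bar x)$ of a Scott sentence for $\mc{A}$ is itself a Scott sentence. As observed in \cite{AKM}, if $\mc{A}\models\theta(\bar a)$ and $\psi$ defines the orbit of $\bar a$, then another Scott sentence is
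\begin{equation}\label{eq:orbit}
\exists\bar x\,\psi(\bar x)\ \wedge\ \forall\bar x\,(\psi(\bar x)\to\theta(\bar x)).
\end{equation}

We will assemble structures from disjoint pieces, called \emph{boxes}. The relations of a box never hold of tuples from outside that box. Relativizing a sentence to a quantifier-free definable box does not change its complexity. Write $\mc{A}\oplus\mc{B}$ for the disjoint union of $\mc{A}$ and $\mc{B}$, in disjoint languages, with a predicate for each part.

\begin{lemma}\label{lem:sum}
Let $\mc{A}$ and $\mc{B}$ be computable, and let $\Gamma$ be a class from \eqref{eq:classes}. Then $\mc{A}\oplus\mc{B}$ has a $\Gamma$ Scott sentence if and only if both $\mc{A}$ and $\mc{B}$ do. The same holds for computable $\Gamma$ Scott sentences.
\end{lemma}

\begin{proof}
Given Scott sentences for the parts, relativize them and add the $\Pi^c_2$ axioms for a disjoint union. Conversely, take a Scott sentence for $\mc{A}\oplus\mc{B}$. Split each quantifier according to the two parts, replace quantifiers over the second part by conjunctions or disjunctions over $\mc{B}$, and replace atomic formulas involving elements of $\mc{B}$ by their truth values. This preserves complexity and computability. The resulting sentence holds of $\mc{A}'$ exactly when $\mc{A}'\oplus\mc{B}\cong\mc{A}\oplus\mc{B}$, that is, when $\mc{A}'\cong\mc{A}$. The argument for $\mc{B}$ is symmetric.
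\end{proof}

\section{Coding sets into structures}

\begin{definition}
Let $\delta\leq\gamma$ be successor ordinals. A \emph{$(\delta,\gamma)$-pair} is a pair $(\mc{G}_0,\mc{G}_1)$ of computable structures with domain $\omega$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item each has a $\Pi_{\delta+1}$ Scott sentence and a $\Pi^c_{\gamma+1}$ Scott sentence;
\item some $\Sigma_\delta$ sentence, and some $\Sigma^c_\gamma$ sentence, is true in $\mc{G}_1$ and false in $\mc{G}_0$;
\item for every $\Sigma^0_\gamma$ set $S$ there is a uniformly computable sequence of structures whose $i$th term is a copy of $\mc{G}_1$ if $i\in S$, and of $\mc{G}_0$ otherwise.
\end{enumerate}
The pair \emph{relativizes} if (P3) holds relative to every oracle.
\end{definition}

Applying (P3) to a complete set shows that it is uniform in an index for $S$. A set with an empty unary predicate and a set with an infinite coinfinite one form a $(1,1)$-pair which relativizes. We also use the following standard fact about well-orders.

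\begin{enumerate}[label=(F\arabic*),start=4]
\item For $\xi\geq1$, the linear orders $(\omega^\xi,\omega^\xi\cdot2)$ form a $(2\xi+1,2\xi+1)$-pair which relativizes, all uniformly in $\xi$.
\end{enumerate}
Indeed, both orders have c.e.\ Scott families of $\Sigma^c_{2\xi+1}$ formulas without parameters, which gives (P1). Only the second contains a nonzero multiple of $\omega^\xi$, which gives (P2). Finally, (P3) is the Ash--Knight theorem on pairs of structures, applied to $\omega^\xi\cdot2\leq_{2\xi+1}\omega^\xi$. See \cite{AKpairs} and \cite[Chapters 15 and 18]{AK}.

A \emph{code of type $(\delta,\gamma)$} assigns to each $n\in\omega$ a pair $(\mc{G}^n_0,\mc{G}^n_1)$ and an ordinal $\gamma_n$, in one of two ways.
\begin{itemize}
\item A \emph{successor code} uses the same $(\delta,\gamma)$-pair for every $n$, and has $\gamma_n=\gamma$.
\item A \emph{limit code} has $\delta=\gamma=\lambda$. It uses $(\gamma_n,\gamma_n)$-pairs from (F4), for a computable increasing sequence $(\gamma_n)$ with limit $\lambda$.
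\end{itemize}

Fix a code, and write $Z=Z_\gamma$. For $X\subseteq\omega$, let $\mc{G}(X)$ consist of boxes named by unary predicates, the $n$th of which is $\mc{G}^n_{X(n)}$. We call the elements of $X$ its \emph{labels}. By (P1), being isomorphic to some $\mc{G}(X)$ is expressed by a $\Pi_{\delta+1}$ sentence and by a $\Pi^c_{\gamma+1}$ sentence. We measure a condition on $X$ by the complexity of a sentence expressing it in $\mc{G}(X)$. By (P2), the condition $n\in X$ is $\Sigma_\delta$, and is $\Sigma^c_\gamma$ uniformly in $n$.

A sequence of sets $(X_i)$ is \emph{codable} if $\{i:n\in X_i\}$ is $\Sigma^0_{\gamma_n}$ uniformly in $n$. For a successor code this means that the $X_i$ are uniformly $Z$-c.e. If $(X_i)$ is codable, then the $\mc{G}(X_i)$ have uniformly computable copies by (P3). Moreover the condition $X=X_i$ is $\Pi_{\delta+1}$, and by (F1) it is uniformly $\Pi^c_{\gamma+1}$.

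For a nonempty countable family $F$ of sets, let $\mc{M}(F)$ be an equivalence relation whose classes carry the structures $\mc{G}(X)$ for $X\in F$, each infinitely often. If $F$ has a codable enumeration, then $\mc{M}(F)$ has a computable copy, uniformly. A label of $X\in F$ is \emph{private} if it belongs to no other member of $F$.

\begin{lemma}\label{lem:private}
Suppose that $F$ has a codable enumeration and that each member of $F$ has a private label. Then $\mc{M}(F)$ has a $\Pi_{\delta+1}$ Scott sentence. Given a $\Pi^c_\beta$ condition true of all members of $F$, where $\beta>\gamma$, we can uniformly find a $\Pi^c_\beta$ sentence true in $\mc{M}(F)$. It is a Scott sentence if the condition defines $F$.
\end{lemma}

\begin{proof}
The sentence says that every class is a copy of $\mc{G}(X)$ for some $X$ satisfying the condition, and that each $n\in\bigcup F$ is a label of infinitely many classes. The second clause is $\Pi_{\delta+1}$ and, by (F1), $\Pi^c_{\gamma+1}$. If the condition defines $F$, then the private labels ensure that every member of $F$ occurs infinitely often in any model. For the first assertion, choose a private label $n_Y$ for each $Y\in F$. Then $F$ is defined by the $\Pi_{\delta+1}$ condition that $X$ contains some $n_Y$, and that $X=Y$ whenever $n_Y\in X$.
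\end{proof}

The idea of making $\gamma$ about twice $\delta$ is due to Harrison-Trainor \cite{HT}, and was extended to the transfinite in \cite{AGZ}. We need the intermediate values of $\gamma$ and the computable Scott sentences in (P1), so we give a construction.

\begin{lemma}\label{lem:pairs}
If $\delta$ is a successor and $\delta\leq\gamma<2\delta$, then there is a $(\delta,\gamma)$-pair. If $\gamma=\delta$, there is one which relativizes.
\end{lemma}

\begin{proof}
We have relativizing pairs of types $(1,1)$ and $(\lambda+1,\lambda+1)$. It suffices to pass from a $(\delta,\gamma)$-pair to a $(\delta+1,\gamma+1)$-pair, preserving relativization, and to a $(\delta+1,\gamma+2)$-pair. Both new pairs will have the form $(\mc{M}(F_0),\mc{M}(F_1))$, using the code given by the old pair.

For the first, let $F_0=\{\omega\}$ and $F_1=\{\omega,\varnothing\}$. For (P2), say that some class lacks the label $0$. For (P1), say that every class codes $\omega$ or $\varnothing$, that infinitely many have the label $0$, and that none (respectively, infinitely many) lack it. For (P3), write a $\Sigma^0_{\gamma+1}$ set as $S=\{i:\exists j\ (i,j)\notin R\}$ with $R\in\Sigma^0_\gamma$. Let $X_{ij}$ be $\omega$ if $(i,j)\in R$, and $\varnothing$ otherwise. These sets are codable, and $F_0\cup\{X_{ij}:j\in\omega\}=F_{S(i)}$. This argument relativizes.

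For the second, let $K=\{\langle e,s\rangle:s<|W^Z_e|\}$, which is $Z$-c.e.\ and coinfinite. Put
\[F_0=\{K\cup\{n\}:n\notin K\}\cup\{\omega\},\qquad F_1=F_0\cup\{K\}.\]
Both families have codable enumerations: to list $F_0$, for each $n$ enumerate $K\cup\{n\}$, and enumerate everything if $n$ enters $K$. The sets
\[Y_e=K\cup\{\langle e,s\rangle:s\leq|W_e^Z|\}\]
are codable. If $W^Z_e$ is infinite then $Y_e=K$, and otherwise $Y_e\in F_0$. Given $S\in\Sigma^0_{\gamma+2}=\Sigma^0_3(Z)$, take a computable $g$ such that $i\in S$ if and only if some $W^Z_{g(i,j)}$ is infinite. Then $F_0\cup\{Y_{g(i,j)}:j\in\omega\}=F_{S(i)}$, which gives (P3).

For (P2), say that some class codes a subset of $K$. This is $\Sigma_{\delta+1}$ and $\Sigma^c_{\gamma+2}$, since the condition $X\subseteq K$ is $\Pi_\delta$ and $\Pi^c_{\gamma+1}$.

For (P1), note that $X\in F_1$ if and only if $K\subseteq X$ and, for all $m\neq n$ and all $k$,
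\[m,n\in X\ \longrightarrow\ (m\in K\vee n\in K\vee k\in X).\]
This is $\Pi_{\delta+1}$ and $\Pi^c_{\gamma+1}$. A Scott sentence for $\mc{M}(F_i)$ says that every class codes a member of $F_1$, that each $Y\in F_i$ is coded infinitely often, and, if $i=0$, that no class codes a subset of $K$. Since $X=Y$ is uniformly $\Pi^c_{\gamma+1}$, this can be written as a $\Pi^c_{\gamma+3}$ sentence. Within $F_1$, the condition $X=Y$ is also $\Sigma_{\delta+1}$. For $Y=\omega$ it says that $X$ contains two fixed numbers outside $K$, and otherwise it says that $Y\setminus K\subseteq X\subseteq Y$. So there is also a $\Pi_{\delta+2}$ Scott sentence.
\end{proof}

For $\pi\in2^{<\omega}$, let $[\pi]$ be the collection of sets whose characteristic function extends $\pi$. For a successor code, the \emph{basic sets} are those of the form $\{X:D\subseteq X\}$ with $D$ finite. For a limit code they are the sets $[\pi]$. An \emph{effectively open} set is a $Z$-c.e.\ union of basic sets. A \emph{test} is a set
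\[\Theta=\bigcap_i\bigcup_j\,(U_{ij}\setminus V_{ij})\subseteq\mc{P}(\omega),\]
given by uniformly effectively open sets $U_{ij}$ and $V_{ij}$. For a limit code we require all of the $V_{ij}$ to be empty. The tests can be listed effectively, using indices of $Z$-c.e.\ sets.

\begin{lemma}\label{lem:pullback}
Let $\mc{A}$ be a computable copy of some $\mc{M}(F)$, and let $\bar b\in\mc{A}$. For $X\subseteq\omega$, let $\mc{A}_X$ be $\mc{A}$ with one more class, carrying $\mc{G}(X)$. Let $\theta$ be $\Pi^c_{\gamma+2}$ for a successor code, or $\Pi^c_{\gamma+1}$ for a limit code. Then $\{X:\mc{A}_X\models\theta(\bar b)\}$ is a test.
\end{lemma}

\begin{proof}
Give the $n$th box of the new class the domain $\{n\}\times\omega$ and the fixed computable presentation of $\mc{G}^n_{X(n)}$. Then all of the $\mc{A}_X$ have the same domain, and for finite $D$ the $\mc{A}_D$ are uniformly computable. Let $N_m$ consist of $\mc{A}$ and the first $m$ new boxes, and add a unary predicate for each $N_m$ to the language. In Steps 1--3, $\pi$ is a binary string and $\bar p$ is a tuple from $N_{|\pi|}$.

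\medskip
\noindent\emph{Step 1. Let $D\subseteq D'$ be finite members of $[\pi]$, and let $\psi$ be $\Sigma^c_\eta$, where $\eta=\gamma_{|\pi|}$. If $\mc{A}_D\models\psi(\bar p)$, then $\mc{A}_{D'}\models\psi(\bar p)$.}

We argue as for the Rice--Shapiro theorem. Let $S$ be $\Sigma^0_\eta$-complete, and let $X_i$ be $D'$ if $i\in S$ and $D$ otherwise. Every $n\in D'\setminus D$ has $n\geq|\pi|$, so $\gamma_n\geq\eta$ and $\bar p$ does not meet the $n$th new box. Applying (P3) to these boxes gives uniformly computable copies of $(\mc{A}_{X_i},\bar p)$. If the claim failed, the complement of $S$ would be the $\Sigma^0_\eta$ set $\{i:\mc{A}_{X_i}\models\psi(\bar p)\}$.

\medskip
\noindent\emph{Step 2. If $\psi$ is $\Sigma^c_\xi$ with $\xi<\gamma_{|\pi|}$, then $\psi(\bar p)$ has the same truth value in $\mc{A}_X$ for all $X\in[\pi]$.}

We use induction on $\xi$, for all $\pi$ at once. The case $\xi=0$ is clear. Let $\psi=\bigvee_k\exists\bar y\,\chi_k(\bar x,\bar y)$, and for $m\geq|\pi|$ let $\psi_m$ be the result of restricting these witnesses $\bar y$ to $N_m$. Write $X\cap m$ for $X\cap\{0,\ldots,m-1\}$. For $X\in[\pi]$, the inductive hypothesis for the formulas $\neg\chi_k$ and the string $X{\upharpoonright}m$ gives
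\begin{equation}\label{eq:finite}
\mc{A}_X\models\psi_m(\bar p)\iff\mc{A}_{X\cap m}\models\psi_m(\bar p).
\end{equation}
Step 1 applies to both $\psi_m$ and its negation. So on the right we may replace $X\cap m$ by $\pi^{-1}(1)$, which does not depend on $X$. Since $\psi$ is equivalent to $\bigvee_m\psi_m$ in each $\mc{A}_X$, the claim follows.

\medskip
\noindent\emph{Step 3. For a successor code and a $\Sigma^c_\gamma$ formula $\psi$, the set $\{X\in[\pi]:\mc{A}_X\models\psi(\bar p)\}$ is uniformly the intersection of $[\pi]$ with an effectively open set.}

By Step 2, \eqref{eq:finite} still holds. Combining it with Step 1, a set $X\in[\pi]$ has $\mc{A}_X\models\psi(\bar p)$ if and only if there are $m\geq|\pi|$ and $D\subseteq X\cap m$ with $D\in[\pi]$ and $\mc{A}_D\models\psi_m(\bar p)$. The last relation is $Z$-c.e.

\medskip
Now let $\phi=\bigvee_k\exists\bar y\,\chi_k(\bar x,\bar y)$, let $\bar p$ be any tuple from the common domain, and let $W=\{X:\mc{A}_X\models\phi(\bar p)\}$.

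Suppose that we have a successor code and that $\phi$ is $\Sigma^c_{\gamma+1}$. Then $W$ is the union, over all $k$, $\bar q$, and $\pi$ with $\bar p\bar q\in N_{|\pi|}$, of the sets $\{X\in[\pi]:\mc{A}_X\models\chi_k(\bar p,\bar q)\}$. By Step 3 each of these is $[\pi]$ minus an effectively open set, and $[\pi]$ is itself a difference of effectively open sets. So $W$ has the form $\bigcup_j(U_j\setminus V_j)$, uniformly.

Suppose instead that we have a limit code and that $\phi$ is $\Sigma^c_\gamma$. By Step 2, $W$ is the union of those $[\pi]$ for which there are $k$ and $\bar q$ such that $\bar p\bar q\in N_{|\pi|}$, the level of $\chi_k$ is below $\gamma_{|\pi|}$, and $\mc{A}_{\pi^{-1}(1)}\models\chi_k(\bar p,\bar q)$. So $W$ is effectively open, uniformly.

In either case, the set defined by $\theta(\bar b)$ is an effective intersection of such sets $W$.
\end{proof}

\section{A $\Pi^1_1$-hard gap for computable Scott sentences}

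The following proposition diagonalizes against one test, along every path through a tree at once.

\begin{proposition}\label{prop:tree}
Fix a code of type $(\delta,\gamma)$. Let $T$ be a nonempty computable tree, $\Theta$ a test, and $L$ an infinite computable set. There are nonempty sets $A_\sigma\subseteq L$, for $\sigma\in T\cup[T]$, such that the family $F=\{A_\sigma:\sigma\in T\}$ has the following properties.
\begin{enumerate}
\item The sequence $(A_\sigma)_{\sigma\in T}$ is codable, and remains so if we add $A_f$ for a computable path $f$. If all of the $V_{ij}$ are empty, then every member of $F$ is finite.
\item Every member of $F$ has a private label.
\item For every path $f\in[T]$, we have $A_f\in F$ if and only if $A_f\notin\Theta$.
\item There is a $\Pi^c_{\gamma+1}$ condition which is true of all members of $F$, and which defines $F$ if $T$ is well-founded.
\end{enumerate}
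The indices in (1) and (4) can be computed from indices for $T$, $\Theta$, and $L$ (and $f$).
\end{proposition}

Each node $\sigma$ looks for a witness $j$ to membership in $\bigcup_j(U_{|\sigma|j}\setminus V_{|\sigma|j})$ that works for all of its extensions together. When a witness fails, we merge the sets of all those extensions and try again.

Let $U_{ij}[s]$ and $V_{ij}[s]$ be the unions of the basic sets enumerated by stage $s$. We arrange that only finitely many basic sets in all are enumerated by stage $s$, that they mention only numbers below $s$, and that they can be computed from $Z_{\gamma_s}$ uniformly in $s$. For a limit code this is possible because $Z$ is Turing equivalent to the effective join of the $Z_{\gamma_n}$.

At each stage finitely many nodes of $T$ are \emph{live}, and each live node is either \emph{waiting} or \emph{committed}. A live node $\sigma$ has a finite set $D_\sigma$ and a \emph{name} $n_\sigma\in D_\sigma$. A committed node also has a witness $j_\sigma$ and a label $d_\sigma$. A \emph{fresh} label at stage $s$ is the least unused member of $L$ greater than $s$. We append $[s]$ to denote values at the end of stage $s$.

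\medskip
\noindent\textit{Construction.}

\medskip
\noindent\textit{Stage $0$.} Only the root is live. It is waiting, its name is fresh, and $D_\varnothing=\{n_\varnothing\}$.

\medskip
\noindent\textit{Stage $s>0$.} Visit a node $\sigma\in T$, following a computable schedule which visits every node infinitely often. Act if one of these cases applies.
\begin{itemize}
\item \emph{Birth.} The node $\sigma$ is not live, and its parent $\rho$ is committed. Make $\sigma$ live and waiting, choose $n_\sigma$ fresh, and set $D_\sigma=D_\rho\cup\{n_\sigma\}$.
\item \emph{Commitment.} The node $\sigma$ is waiting, and $D_\sigma\in U_{|\sigma|j}[s]\setminus V_{|\sigma|j}[s]$ for some $j$. Make $\sigma$ committed, let $j_\sigma$ be the least such $j$, and choose $d_\sigma$ fresh.
\item \emph{Collapse.} The node $\sigma$ is committed, and the set
\[E=\bigcup\{D_\tau:\tau\succeq\sigma\text{ is live}\}\cup\{d_\tau:\tau\succeq\sigma\text{ is committed}\}\]
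belongs to $V_{|\sigma|j_\sigma}[s]$. Set $D_\sigma=E$ and make $\sigma$ waiting, with the same name. The proper extensions of $\sigma$ cease to be live.
\end{itemize}

\noindent\textit{End construction.}

\medskip
For $\sigma\in T\cup[T]$, let $A_\sigma[s]=D_\sigma[s]\cup\{d_\sigma[s]\}$ if $\sigma$ is a committed node at stage $s$. Otherwise let $A_\sigma[s]=D_\rho[s]$, where $\rho$ is the longest live initial segment of $\sigma$. None of the three actions makes these sets smaller. Put $A_\sigma=\bigcup_sA_\sigma[s]$.

For a successor code the construction is $Z$-computable, which gives codability. If the $V_{ij}$ are empty, then there are no collapses. In that case $A_\sigma$ is finite for $\sigma\in T$, and a label can enter a set only at the stage when it is chosen. So for a limit code, $n\in A_\sigma$ if and only if $n\in A_\sigma[n]$, and $Z_{\gamma_n}$ decides this uniformly. This proves (1).

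The following statements hold at every stage $s$, for all live $\sigma$ and $\tau$, since each action preserves them.
\begin{enumerate}[label=(I\arabic*)]
\item Every proper initial segment of $\tau$ is committed. If $\sigma\preceq\tau$ then $D_\sigma\subseteq D_\tau$.
\item We have $n_\sigma\in A_\tau[s]$ if and only if $\sigma\preceq\tau$. If $\sigma$ is committed, then $d_\sigma\notin D_\tau$, so that $d_\sigma\in A_\tau[s]$ if and only if $\tau=\sigma$.
\end{enumerate}

Call a node \emph{permanent} if it is live at all large stages, and \emph{settled} if it is committed at all large stages. The name of a permanent node is eventually constant, as are all the parameters of a settled node. From now on, parameters without a stage denote these final values.

The root is permanent, and proper initial segments of permanent nodes are settled. Once $\sigma$ is committed for good, no initial segment of $\sigma$ collapses, so a live child of $\sigma$ stays live. Thus the children in $T$ of a settled node are permanent.

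\begin{lemma}\label{lem:permanent}
If $\rho$ is permanent and unsettled, then $A_\sigma=A_\rho$ for all $\sigma\succeq\rho$ in $T\cup[T]$, and $A_\rho$ is the increasing union of the $D_\rho[s]$ for large $s$. Moreover $F=\{A_\sigma:\sigma\text{ is permanent}\}$, and (2) holds.
\end{lemma}

\begin{proof}
Such a node $\rho$ is waiting at infinitely many stages $s$. At these stages it has no live proper extension, so $A_\sigma[s]=D_\rho[s]$ for all $\sigma\succeq\rho$. Every node is permanent or extends a permanent unsettled node, which gives the description of $F$. Let $\sigma$ be permanent. By (I2), the label $d_\sigma$ is private to $A_\sigma$ if $\sigma$ is settled, and $n_\sigma$ is private to it otherwise.
\end{proof}

\begin{lemma}
Property (3) holds.
\end{lemma}

\begin{proof}
Suppose first that every finite $\sigma\prec f$ is settled. Then $A_f$ contains $n_\sigma$ for all $\sigma\prec f$, so $A_f\notin F$ by (I2). Fix $i$, and let $\sigma=f{\upharpoonright}i$ and $j=j_\sigma$. We have $D_\sigma\in U_{ij}$. For a successor code it follows that $A_f\in U_{ij}$, because $D_\sigma\subseteq A_f$. For a limit code the same follows because, if $\sigma$ became committed at stage $s$, then $D_\sigma\in U_{ij}[s]$ and $A_f$ agrees with $D_\sigma$ below $s$. If $A_f\in V_{ij}$, then the code is a successor code and $A_f[s]\in V_{ij}[s]$ for large $s$. At late visits to $\sigma$ the set $E$ contains the current approximation to $A_f$, so $\sigma$ would collapse. Hence $A_f\in U_{ij}\setminus V_{ij}$. Since $i$ was arbitrary, $A_f\in\Theta$.

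Otherwise, let $\sigma\prec f$ be the shortest unsettled node, and let $i=|\sigma|$. Then $\sigma$ is permanent, and $A_f=A_\sigma\in F$. Suppose that $A_\sigma\in U_{ij}\setminus V_{ij}$ for some $j$. Then $D_\sigma[s]\in U_{ij}[s]\setminus V_{ij}$ for all large $s$. For a successor code this is because $D_\sigma[s]$ increases to $A_\sigma$, and for a limit code it is because $D_\sigma[s]=A_\sigma$. So $\sigma$ does not wait forever. It therefore commits and collapses infinitely often, eventually always with witnesses at most $j$. But once $\sigma$ is live for good, a collapse with witness $j'$ leaves $D_\sigma$ in $V_{ij'}[s]$ at all later stages $s$, so $j'$ is never chosen again. This is a contradiction, and so $A_f\notin\Theta$.
\end{proof}

\begin{lemma}
Property (4) holds.
\end{lemma}

\begin{proof}
Consider the following conditions on $X$, where $s$ and $\sigma$ range over all stages and nodes.
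\begin{enumerate}[label=(\roman*)]
\item We have $n_\varnothing\in X$, and any two elements of $X$ lie in a common member of $F$.
\item If $\sigma$ is live at stage $s$ and $n_\sigma[s]\in X$, then $D_\sigma[s]\subseteq X$.
\item If $\sigma$ is committed at stage $s$ and $n_\sigma[s]\in X$, then either $\sigma$ is not committed at some later stage, or $d_\sigma[s]\in X$, or $n_\tau[t]\in X$ for some $t\geq s$ and some child $\tau$ of $\sigma$ which is live at stage $t$.
\end{enumerate}
By (F1) this is an effective conjunction of implications between $\Sigma^c_\gamma$ conditions, so it is $\Pi^c_{\gamma+1}$.

Let $X=A_\rho$ with $\rho$ permanent. Clearly (i) holds. For (ii), at stage $s$ every set $D_\tau[s]$ or $A_\tau[s]$ containing $n_\sigma[s]$ includes $D_\sigma[s]$, by (I1) and (I2). Every later set is a union of such stage $s$ sets and of labels chosen later, so it has the same property. For (iii), suppose that $\sigma$ is committed from stage $s$ on and $n_\sigma\in A_\rho$. Then $\sigma\preceq\rho$. If $\rho=\sigma$ then $d_\sigma\in X$, and otherwise $X$ contains the name of the child of $\sigma$ along $\rho$.

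Conversely, let $X$ satisfy (i)--(iii), and let $\sigma$ be permanent with $n_\sigma\in X$. Suppose that $\sigma$ is unsettled, or that it is settled and $d_\sigma\in X$. Then $A_\sigma\subseteq X$ by (ii). Since $A_\sigma$ has a private label, (i) gives $X=A_\sigma$. In the remaining case, apply (iii) at a stage after which $\sigma$ is always committed. We find that $X$ contains the final name of a permanent child of $\sigma$. Starting at the root and repeating, we either show that $X\in F$ or build a path through $T$.
\end{proof}

This completes the proof of Proposition \ref{prop:tree}.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Since $\alpha<2\alpha$, we can write $\alpha=\delta+1$. If $\delta$ is a limit, then $\beta=\delta+1$ and $2\alpha=\delta+2$, and we use a limit code with $\gamma=\delta$. If $\delta$ is a successor, we may assume that $\beta+2\leq2\alpha$, since the case $\beta=2\alpha-1$ follows from the case $\beta=2\alpha-2$. Then $\beta=\gamma+1$ with $\delta\leq\gamma<2\delta$, and Lemma \ref{lem:pairs} gives a successor code of type $(\delta,\gamma)$.

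List the tests as $(\Theta_e)_{e\in\omega}$. Apply Proposition \ref{prop:tree} to $T$, $\Theta_e$, and $L_e=\{\langle e,n\rangle:n\in\omega\}$, obtaining sets $A^e_\sigma$ and a family $F_e$. Let $F=\bigcup_eF_e$, and let $\mc{A}=\mc{A}_T$ be the resulting computable copy of $\mc{M}(F)$. By Lemma \ref{lem:private} it has a $\Pi_\alpha$ Scott sentence.

Consider the condition that $X$ is nonempty and that, for each $e$, if $X$ meets $L_e$ then $X$ satisfies the condition from Proposition \ref{prop:tree}(4) for $F_e$. This is $\Pi^c_\beta$, is true of all members of $F$, and defines $F$ if $T$ is well-founded. Lemma \ref{lem:private} turns it into the required sentence $\varphi_T$.

Finally, let $f\in[T]$, and suppose that $\mc{A}$ has a computable $\Sigma_{\min(\beta+2,2\alpha)}$ Scott sentence. Choose a true disjunct $\exists\bar y\,\theta(\bar y)$ and a witness $\bar b$. Then $\theta$ is $\Pi^c_{\gamma+2}$ in the successor case, and $\Pi^c_{\gamma+1}$ in the limit case. If $X\in F$, then $(\mc{A}_X,\bar b)\cong(\mc{A},\bar b)$, because infinitely many classes of $\mc{A}$ code $X$. If $X\notin F$, then $\mc{A}_X\not\cong\mc{A}$. Hence
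\[F=\{X:\mc{A}_X\models\theta(\bar b)\}.\]
By Lemma \ref{lem:pullback}, $F=\Theta_e$ for some $e$. But $A^e_f$ is a nonempty subset of $L_e$, so
\[A^e_f\in F\iff A^e_f\in F_e\iff A^e_f\notin\Theta_e,\]
a contradiction.
\end{proof}

\section{The possible pairs of Scott complexities}

We obtain the $\Pi$ and the $\Sigma$ examples for Theorem \ref{thm:pairs} from the same data.

\begin{definition}
Let $(\mc{B}_k)_{k\in\omega}$ and $(\mc{C}_e)_{e\in\omega}$ be uniformly computable structures in one language. Let $\mathbb{K}$ be the class of copies of the $\mc{B}_k$. Let $\mc{P}$ be an equivalence relation whose classes carry the $\mc{B}_k$, each infinitely often. For $2\leq\alpha\leq\beta$, these data form an \emph{$(\alpha,\beta)$-system} if:
\begin{enumerate}[label=(S\arabic*)]
\item $\mc{P}$ and the $\mc{C}_e$ have $\Pi_\alpha$ Scott sentences, and have $\Pi^c_\beta$ Scott sentences uniformly in $e$;
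\item whenever $1\leq\xi<\beta$, there are a uniformly computable sequence $(\mc{E}_i)$ and a computable function $i\mapsto e(i)$ such that each $\mc{E}_i$ is in $\mathbb{K}$ or isomorphic to $\mc{C}_{e(i)}$, and $\{i:\mc{E}_i\in\mathbb{K}\}$ is not $\Pi^0_\xi$.
\end{enumerate}
The system \emph{relativizes} if (S2) holds relative to every oracle.
\end{definition}

\begin{lemma}\label{lem:systems}
If $2\leq\alpha\leq\beta\leq2\alpha$, then there is an $(\alpha,\beta)$-system. If $\alpha=\beta$, there is one which relativizes.
\end{lemma}

\begin{proof}
\emph{Case 1: $\beta+2\leq2\alpha$.} Then $\alpha-1$ is a successor, and Lemma \ref{lem:pairs} gives an $(\alpha-1,\beta-1)$-pair, which relativizes if $\alpha=\beta$. Let every $\mc{B}_k$ be $\mc{G}_1$ and every $\mc{C}_e$ be $\mc{G}_0$. Then (P1) gives (S1), and (P3) for a complete set gives (S2).

\emph{Case 2: $\alpha=\beta=\lambda$.} Take a limit code of type $(\lambda,\lambda)$. Let $\mc{B}_n$ and $\mc{C}_n$ be $\mc{G}^n_1$ and $\mc{G}^n_0$, with all elements marked by the $n$th of a sequence of new unary predicates. A Scott sentence for $\mc{P}$ says that each class has exactly one mark and that, for each $n$, the classes with mark $n$ are infinitely many copies of $\mc{B}_n$. This is $\Pi^c_\lambda$, and (S1) follows. For (S2), choose $n$ with $\gamma_n\geq\xi$, put $e(i)=n$, and use (P3). This relativizes.

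\emph{Case 3: $\alpha=\beta=\lambda+1$.} With the same code, let $\mc{B}_k=\mc{G}(\{n:n\geq k\})$ and $\mc{C}_e=\mc{G}(\varnothing)$. A Scott sentence for $\mc{P}$ says that each class codes a nonempty final segment of $\omega$, and that each $k$ is the least label of infinitely many classes. Both $n\in X$ and $n\notin X$ are $\Sigma^c_\lambda$, so (S1) holds. Write a complete $\Sigma^0_\lambda$ set as an increasing union of sets $S_n$ which are uniformly $\Sigma^0_{\gamma_n}$. Computable copies of $\mc{G}(\{n:i\in S_n\})$ then witness (S2). This also relativizes.

\emph{Case 4: none of the above.} Then $\alpha<\beta$ and $\alpha=\delta+1$. If $\delta$ is a limit, take a limit code with $\gamma=\delta$, so that $\beta=2\alpha=\gamma+2$. If $\delta$ is a successor, take a code of type $(\delta,\gamma)$ with $\gamma=2\delta-1$, so that either $\beta=\gamma+2$ or $\beta=2\alpha=\gamma+3$.

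Let $R$ be a complete $\Pi^0_{\beta-1}$ set. It is $\Pi^0_2(Z)$ if $\beta=\gamma+2$, and $\Pi^0_3(Z)$ otherwise. So we can uniformly find tests $\Theta_e$ which contain every set if $e\in R$, and are empty if $e\notin R$. If $\beta=\gamma+2$, we can do this with all of the $V_{ij}$ empty. Apply Proposition \ref{prop:tree} to $\Theta_e$, $L_e$, and the tree $\{0^n:n\in\omega\}$, whose only path we call $f$. Let the $\mc{B}_k$ code the members of $F=\bigcup_eF_e$, and let $\mc{C}_e=\mc{E}_e$ be a computable copy of $\mc{G}(A^e_f)$. By Proposition \ref{prop:tree}(3), $\mc{E}_e\in\mathbb{K}$ if and only if $e\notin R$. This gives (S2).

The sequence $(A^e_f)_{e\in\omega}$ is codable, so the $\mc{C}_e$ have $\Pi_{\delta+1}$ Scott sentences and uniformly $\Pi^c_{\gamma+1}$ ones. By Lemma \ref{lem:private}, $\mc{P}=\mc{M}(F)$ has a $\Pi_\alpha$ Scott sentence. If $\beta=2\alpha$, it has a $\Pi^c_\beta$ one by (F3). Otherwise $\beta=\gamma+2$ and all members of $F$ are finite. Then $X\in F$ if and only if there are $e$, $\sigma$, and a finite $D$ with $A^e_\sigma=D$ and $X=D$. This condition is $\Sigma^c_{\gamma+1}$, so Lemma \ref{lem:private} gives a $\Pi^c_\beta$ Scott sentence.
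\end{proof}

Given a system, we build a tree-like structure $\mc{Q}$ which is easy to describe from its root, but whose root is hard to recognize. This way of forcing a $\Sigma$ Scott sentence to be optimal is in the spirit of \cite{HH,AGHT}.

The edges of the tree are directed and colored by natural numbers, and each edge carries a box. Start with a root $a$, and recursively give each vertex $v$ the following children.
\begin{itemize}
\item For all $e$ and $k$, give $v$ infinitely many children $u$, each with an $e$-edge $u\to v$ carrying $\mc{B}_k$.
\item For each $e$, unless there is an $e$-edge from $v$ to its parent, give $v$ one child $w$ with an $e$-edge $v\to w$ carrying $\mc{C}_e$.
\end{itemize}
The language has a predicate for the vertices, the colored edge relations, the relations inside the boxes, and the relation of lying in the same box. It also has relations $H_e(y,v)$, saying that $y$ is in the box of an $e$-edge with head $v$, and $J(y,u)$, saying that $y$ is in the box of an edge with tail $u$. Neither the root nor the parent relation is named. The structure $\mc{Q}$ is computable.

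\begin{lemma}\label{lem:PQ}
For any $(\alpha,\beta)$-system:
\begin{enumerate}
\item $\mc{P}$ has a $\Pi_\alpha$ Scott sentence and computable Scott complexity $\Pi_\beta$;
\item $\mc{Q}$ has a $\Sigma_{\alpha+1}$ Scott sentence and computable Scott complexity $\Sigma_{\beta+1}$.
\end{enumerate}
If $\alpha=\beta$ and the system relativizes, then $\mc{P}$ and $\mc{Q}$ have Scott complexities $\Pi_\alpha$ and $\Sigma_{\alpha+1}$.
\end{lemma}

\begin{proof}
For (1), we need only rule out a $\Sigma^c_\beta$ Scott sentence. Such a sentence would have a true disjunct $\exists\bar y\,\theta(\bar y)$, with a witness $\bar b$, where $\theta$ is $\Pi^c_\xi$ and $1\leq\xi<\beta$. Take $(\mc{E}_i)$ from (S2), and add to $\mc{P}$ one class carrying $\mc{E}_i$. The result satisfies $\theta(\bar b)$ if and only if $\mc{E}_i\in\mathbb{K}$. So $\{i:\mc{E}_i\in\mathbb{K}\}$ is $\Pi^0_\xi$, a contradiction.

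For (2), we first describe $(\mc{Q},a)$. A $\Pi^c_2$ sentence says that the vertices form a tree when directions are ignored, that adjacent vertices are joined by exactly one colored directed edge, that each vertex has exactly one outgoing edge of each color, and that the other elements form boxes attached as above, one to each edge. The relation ``$w$ is the parent of $v$'' is $\Sigma^c_1$ in $a$: some path from $a$ without repetitions ends with $w,v$. Add the following statements, for all $e$.
\begin{enumerate}[label=(\alph*)]
\item Every $e$-edge from a parent to a child carries a copy of $\mc{C}_e$.
\item For each vertex $v$, the boxes on the $e$-edges from children of $v$ to $v$ form a copy of $\mc{P}$.
\end{enumerate}
The union of the boxes in (b) is defined by $H_e(y,v)\wedge\neg J(y,w)$ if $v$ has parent $w$, and by $H_e(y,a)$ if $v=a$. So by (S1), the description can be written as a $\Pi_\alpha$ formula of $a$ and as a $\Pi^c_\beta$ formula of $a$. It determines $(\mc{Q},a)$, since we can build an isomorphism outward from the root. Quantifying over $a$ gives $\Sigma_{\alpha+1}$ and $\Sigma^c_{\beta+1}$ Scott sentences for $\mc{Q}$.

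Suppose that $\mc{Q}$ has a $\Pi^c_{\beta+1}$ Scott sentence. By (F2), the orbit of $a$ is defined by a $\Sigma^c_\beta$ formula, and hence by one of its disjuncts $\exists\bar y\,\theta(x,\bar y)$. Say that $\theta$ is $\Pi^c_\xi$, with $1\leq\xi<\beta$, and that $\mc{Q}\models\theta(a,\bar b)$. Take $(\mc{E}_i)$ and $e(i)$ from (S2). Form $\mc{Q}_i$ by giving $a$ one more child $a'$, with an $e(i)$-edge $a'\to a$ carrying $\mc{E}_i$, and generating the descendants of $a'$ by the rules above. The $\mc{Q}_i$ are uniformly computable extensions of $\mc{Q}$.

If $\mc{E}_i\in\mathbb{K}$, then $a$ already had infinitely many branches isomorphic to the new one, and only finitely many of them meet $\bar b$. So $(\mc{Q}_i,a,\bar b)\cong(\mc{Q},a,\bar b)$. If $\mc{E}_i\notin\mathbb{K}$, then $\mc{E}_i\cong\mc{C}_{e(i)}$. Moving the root to $a'$ exchanges parent and child only along the edge $a'\to a$, so $(\mc{Q}_i,a')$ satisfies the description above. Thus $(\mc{Q}_i,a')\cong(\mc{Q},a)$, and $\exists\bar y\,\theta$ defines the orbit of $a'$ in $\mc{Q}_i$. This orbit does not contain $a$, because an edge into $a$ carries a structure outside $\mathbb{K}$ and no edge into $a'$ does. Therefore $\mc{Q}_i\models\theta(a,\bar b)$ if and only if $\mc{E}_i\in\mathbb{K}$, contradicting (S2).

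For the last assertion, repeat both arguments with arbitrary Scott sentences, applying (S2) relative to an oracle in which $\theta$ is a computable $\Pi_\xi$ formula.
\end{proof}

The class $\dS_2$ needs two further examples, since there is no Scott complexity $\Sigma_2$.

\begin{lemma}\label{lem:d2}
Some infinite computable structure has Scott complexity and computable Scott complexity both equal to $\dS_2$. Another has a $\dS_2$ Scott sentence and computable Scott complexity $\Sigma_3$.
\end{lemma}

\begin{proof}
For the first, take $\omega$ with the successor relation. Its computable $\dS_2$ Scott sentence says that the relation is the graph of an injective total function, that it is connected, and that some element has no predecessor. The self-embedding $n\mapsto n+1$ shows that the orbit of $0$ is not $\Sigma_1$-definable. So by (F2) there is no $\Pi_2$ Scott sentence.

For the second, use the code of type $(1,1)$. Let $K$ be c.e.\ and not computable, and put $Y=\{2n:n\in K\}\cup\{2n+1:n\in\omega\}$. Let $Y_e=Y$ if $e\in K$, and let $Y_e=(Y\cup\{2e\})\setminus\{2e+1\}$ otherwise. These sets are uniformly c.e. Computable copies of $\mc{B}_k=\mc{G}(Y)$ and $\mc{C}_e=\mc{E}_e=\mc{G}(Y_e)$ form a $(2,2)$-system. So the associated $\mc{Q}$ has computable Scott complexity $\Sigma_3$, and $(\mc{Q},a)$ has a $\Pi_2$ Scott sentence.

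Let $\psi(x)$ say that $x$ is a vertex and that, with $x$ as the root, each edge from a child to its parent codes a subset of $Y$, and each $e$-edge from a parent to a child codes a subset of $Y_e$. This is a $\Pi_1$ formula true of $a$. Each $e$-edge of $\mc{Q}$ codes $Y$ or $Y_e$, and these sets are equal or incomparable. So if $\psi(v)$ holds, the inclusions are equalities and $(\mc{Q},v)\cong(\mc{Q},a)$. Thus $\psi$ defines the orbit of $a$, and \eqref{eq:orbit} gives a $\dS_2$ Scott sentence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
\emph{The conditions are necessary.} Clearly $\Gamma\subseteq\Lambda$. By (F3), $\Lambda\subseteq\Pi_{2\alpha}$ in the first two rows, and $\Lambda\subseteq\Sigma_{2\alpha-1}$ in the third. This gives the first column and the third row.

For the other four entries, $\Lambda$ is $\dS_\beta$ or $\Sigma_\beta$. So there is a Scott sentence $\exists\bar x\,\theta(\bar x)$ with $\theta$ in $\Pi^c_\beta$, and there is no $\Pi^c_\beta$ Scott sentence. By \eqref{eq:orbit}, if all orbits are $\Sigma^c_\eta$-definable then $\beta\leq\eta$. We now apply (F2) and (F3).
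\begin{itemize}
\item If $\Gamma=\dS_\alpha$, the orbits are $\Sigma_\alpha$-definable, hence $\Sigma^c_{2\alpha-1}$-definable. So $\beta+1\leq2\alpha$.
\item If $\Gamma=\Pi_{\xi+2}$, the orbits are $\Sigma_{\xi+1}$-definable, hence $\Sigma^c_{2\xi+1}$-definable. So $\beta+3\leq2\alpha$.
\item If $\Gamma$ is $\Pi_\lambda$ or $\Pi_{\lambda+1}$, each orbit is defined by one disjunct of a $\Sigma_\lambda$ formula, and hence is $\Sigma^c_\lambda$-definable. So $\beta\leq\lambda$. This is impossible, as $\beta\geq\lambda$ is a successor.
\end{itemize}

\emph{The conditions are sufficient.} Write $\mc{P}(\alpha,\beta)$ and $\mc{Q}(\alpha,\beta)$ for the structures from Lemmas \ref{lem:systems} and \ref{lem:PQ}. Every pair $(\Gamma,\Gamma)$ is realized. We use $\mc{P}(\alpha,\alpha)$ for $\Pi_\alpha$ and $\mc{Q}(\alpha-1,\alpha-1)$ for $\Sigma_\alpha$. For $\dS_\alpha$ we use their sum if $\alpha\geq3$, by Lemma \ref{lem:sum}, and Lemma \ref{lem:d2} if $\alpha=2$.

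It now suffices to find a structure which has a $\Gamma$ Scott sentence and computable Scott complexity $\Lambda$. By Lemma \ref{lem:sum}, its sum with a structure realizing $(\Gamma,\Gamma)$ realizes $(\Gamma,\Lambda)$. The following choices use only $\alpha\leq\beta$ and the inequality in the table.
\begin{enumerate}
\item Let $\Lambda=\Pi_\beta$. Use $\mc{P}(\alpha,\beta)$ in the first two rows, and $\mc{P}(\alpha-1,\beta)$ in the third.
\item Let $\Lambda=\Sigma_\beta$, in the second or third row. If $\alpha\geq3$, use $\mc{Q}(\alpha-1,\beta-1)$. Otherwise $\Gamma=\dS_2$ and $\beta=3$, and we use Lemma \ref{lem:d2}.
\item Let $\Lambda=\dS_\beta$, in the second or third row. If $\beta=2$, use Lemma \ref{lem:d2}. Otherwise use the sum of the structures from (1) and (2) for the same $\Gamma$ and $\beta$. Their inequalities follow from the one in the middle column.
\item Let $\Gamma=\Pi_\alpha$, and let $\Lambda$ be $\dS_\beta$ or $\Sigma_\beta$. Since $\alpha+3\leq2\alpha$, the finite part of $\alpha$ is at least $3$. So $\dS_{\alpha-1}$ is one of our classes. It is contained in $\Gamma$, and $\beta+1\leq2(\alpha-1)$. Use (2) or (3) for this class.\qedhere
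\end{enumerate}
\end{proof}

\section{Optimality and corollaries}

\subsection{The gap cannot be widened}

The next argument builds on the analysis of Scott families in \cite{AKM} and \cite[Section 5.1]{ACH}.

\begin{proof}[Proof of Theorem \ref{thm:separate}]
Write $\beta=\xi+1$. Call a $\Sigma^c_\xi$ formula \emph{complete} for $\mc{A}_i$ if any two tuples satisfying it in $\mc{A}_i$ satisfy the same $\Sigma^c_\xi$ formulas. For total $\mc{A}_i$, this is a $\Pi^0_{\xi+1}$ property of $i$ and the formula. Let $O$ be the set of $i$ such that $\mc{A}_i$ is total and each of its tuples satisfies a complete formula. Then $O$ is hyperarithmetic. By (F2), it contains $i$ whenever $\mc{A}_i$ has a $\Pi^c_\beta$ Scott sentence.

Let $i\in O$ and $\mc{A}=\mc{A}_i$. Let $\varphi$ be the conjunction of all $\Pi^c_{\xi+1}$ sentences true in $\mc{A}$, together with
\[\bigwedge_n\forall x_1\cdots x_n\bigvee_{\psi\in\Sigma^c_\xi}\bigl(\text{$\psi$ is complete for $\mc{A}$}\ \wedge\ \psi(x_1,\ldots,x_n)\bigr).\]
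By (F1), the first part is $\Pi^c_{\xi+2}$ and the second is $\Pi^c_{\xi+3}$. So $\varphi$ is a $\Pi^c_{\beta+2}$ sentence true in $\mc{A}$.

Let $\mc{B}$ be a countable model of $\varphi$. Relate $\bar a\in\mc{A}$ to $\bar b\in\mc{B}$ if they satisfy a common formula $\psi$ which is complete for $\mc{A}$. The empty tuples are related. For each $\Sigma^c_\xi$ formula $\chi$, one of the $\Pi^c_{\xi+1}$ sentences $\forall\bar x(\psi\to\chi)$ and $\forall\bar x(\psi\to\neg\chi)$ holds in $\mc{A}$, and hence in $\mc{B}$. So related tuples $\bar a,\bar b$ satisfy the same $\Sigma^c_\xi$ formulas. Given $d\in\mc{B}$, choose a complete $\psi'$ true of $\bar bd$. Then $\exists y\,\psi'(\bar x,y)$ holds of $\bar b$, and so of $\bar a$. This gives $c\in\mc{A}$ with $\bar ac$ related to $\bar bd$. The other direction is the same. We have a back-and-forth system, so $\mc{B}\cong\mc{A}$.
\end{proof}

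\subsection{Index sets}

\begin{proof}[Proof of Corollary \ref{cor:index}]
We have $\Pi_\beta\subseteq\Lambda\subseteq\Sigma_{\min(\beta+2,2\alpha)}$, so Theorem \ref{thm:gap} reduces well-foundedness of computable trees to the set in question.

For the upper bound we argue as in \cite{ACH}. Write $\alpha=\delta+1$. By \cite{Mon}, a structure has a $\Pi_\alpha$ Scott sentence if and only if none of its tuples is $\delta$-free. This condition is arithmetic in the sequence of relations $(\leq_\eta)_{\eta\leq\delta}$ on the structure, so it is hyperarithmetic in $i$. When it holds, $\mc{B}\cong\mc{A}_i$ is equivalent to $\mc{A}_i\leq_\alpha\mc{B}$. Then $\mc{A}_i$ has a computable $\Lambda$ Scott sentence if and only if some computable $\Lambda$ sentence is true in $\mc{A}_i$ and all of its countable models $\mc{B}$ satisfy $\mc{A}_i\leq_\alpha\mc{B}$. By (F3) this is $\Pi^1_1$.
\end{proof}

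\subsection{Scott sentences among hyperarithmetic structures}

For $\alpha=\beta=2$, the following strengthens \cite[Corollary 1.4]{ACH}, where only computable $\Pi_2$ Scott sentences are excluded. We use the same overspill argument.

\begin{corollary}\label{cor:pseudo}
Let $2\leq\alpha\leq\beta<2\alpha$. Some computable structure has a $\Pi_\alpha$ Scott sentence, has no computable $\Sigma_{\min(\beta+2,2\alpha)}$ Scott sentence, and is up to isomorphism the only hyperarithmetic model of a computable $\Pi_\beta$ sentence.
\end{corollary}

\begin{proof}
Consider the set of indices of nonempty computable trees $T$ such that every hyperarithmetic model of $\varphi_T$ is isomorphic to $\mc{A}_T$. It is $\Sigma^1_1$, because $\Sigma^1_1$ is closed under universal quantification over hyperarithmetic sets. It contains the indices of all the well-founded trees. These do not form a $\Sigma^1_1$ set, so it also contains an index of an ill-founded tree $T$. Then $\mc{A}_T$ is as required.
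\end{proof}

In particular, a computable structure can have a $\Pi_2$ Scott sentence and a $\Pi^0_2$ index set while having no computable $\Sigma_4$ Scott sentence.

\end{document}
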